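\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nx}{{\mathfrak n}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Basic cones, derived invariants and coincidence of tangent cones of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Fuchs, Kirillov, Morier-Genoud and Ovsienko that the tangent cone of a Schubert variety at the origin determines the pillar entries of the permutation up to transposition. It fails in $S_n$ for every $n\geq 6$, and so do two conjectures of Eliseev and Panov. We find all permutations whose tangent cone is a given basic cone, or a given integral complete intersection cut out of a linear basic cone by quadratic derived invariants.
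\end{abstract}

\section{Introduction}

The tangent cone $T_w$ of a Schubert variety at the origin of the flag variety is stable under the coadjoint action of the triangular group. For this reason these cones enter the classification problem for coadjoint orbits \cite{K}. Different permutations may have the same cone; for instance, all Coxeter elements do. The coincidence problem asks when $T_w=T_{w'}$.

Eliseev and Panov \cite{EP} computed the cones for $S_n$, $n\leq 5$, and proposed three conjectures. The first says that $T_w=T_{w'}$ only if $w$ and $w'$ are conjugate. The second, $T_w=T_{w^{-1}}$, is true \cite{FKMO}. The third says that if $w$ lies in the Weyl group of a regular subalgebra, then the coadjoint orbits passing through its cone in this subalgebra sweep out a component of $T_w$. Most of the later work concerns involutions \cite{EI,BIS,BI}.

For arbitrary permutations the problem was taken up by Fuchs, Kirillov, Morier-Genoud and Ovsienko \cite{FKMO}. They encoded $w$ by the pillar entries of its rank matrix and proved that certain partial transpositions of the pillars preserve the cone. They also gave an example showing that these transpositions do not account for all coincidences. Their main conjecture \cite[Conjecture 2.10]{FKMO} says that if $T_w=T_{w'}$, then $w$ and $w'$ have the same number of pillars, and the pillars agree up to transposition. They conjectured in addition that the number of permutations with a given cone is a power of two.

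We take the basic cones from Panov's paper \cite{P}. It shows that the closures of Andr\'e's basic cells \cite{A1,A2} are the tangent cones of the so-called homogeneous permutations, and that these basic cones carry further coadjoint invariants, attached to derived roots. The simplest derived invariants are entries of the square of a matrix; such is the polynomial $F_{8,4}$ in the first of the concluding examples of \cite{P}. Entries of the square also arise on comparing rank conditions on a matrix and on its inverse, and we use these entries in two ways: as obstructions to transposing a pillar (Lemma \ref{derived}) and as equations of new tangent cones.

In this paper, we determine all permutations whose cone is a given basic cone (Theorem \ref{basic}). For them both conjectures of \cite{FKMO} hold. We then do the same for integral complete intersections defined by coordinates and quadratic derived invariants (Theorem \ref{quadric}). Here the main conjecture of \cite{FKMO} fails: on a single cone the number of pillars takes $\lfloor n/2\rfloor-1$ different values (Corollary \ref{false}). The first and third conjectures of \cite{EP} fail already for linear cones (Corollary \ref{ep}). All the counterexamples remain valid if the cones are regarded as schemes.

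For smooth Schubert varieties, Theorem \ref{basic} is close to the parametrization by decorated Dyck paths due to Gilboa and Lapid \cite{GL}. The varieties of Theorem \ref{quadric} are defined by inclusions in the sense of \cite{GR}. Outside our two families, the coincidence problem and the conjecture on powers of two remain open.

\section*{Rank conditions and tangent cones}

We work over $\mathbb C$. Let $B\subset \mathrm{GL}_n$ be the upper triangular group. Let $\nx_-$ be the space of strictly lower triangular matrices, identified by the trace form with the dual of the nilradical of $\mathrm{Lie}\,B$. A \emph{root} is a pair $(i,j)$ with $n\geq i>j\geq1$. We write $E_{ij}$ for the matrix units and $x_{ij}$ for the coordinates on $\nx_-$. A permutation $w$ is identified with the matrix $\sum E_{w(j),j}$. Put
$$\Yc_w=\{X\in\nx_-:\ 1+X\in\overline{BwB}\}.$$
This is an affine neighborhood of the origin in the Schubert variety. It is irreducible of dimension $\ell(w)$.

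For a closed set $Z\ni0$, let $\ini(Z)$ be the ideal generated by the lowest forms of the polynomials vanishing on $Z$. The tangent cone $T_w$ is the zero set of $\ini(\Yc_w)$. It has dimension $\ell(w)$ and consists of the limits of the sequences $c_\nu X_\nu$, where $c_\nu\in\mathbb C$, $X_\nu\in\Yc_w$ and $X_\nu\to0$ (see \cite[Ch.~9, \S7]{CLO}).

A \emph{position} is a pair $P=(a,b)$ with $0\leq a,b\leq n$. It is \emph{lower} if $a\leq b$. For a matrix $g$, let $g_P$ be its block in the columns $\leq a$ and the rows $>b$. Put
$$\rho_w(P)=\#\{j\leq a:\ w(j)>b\},\qquad m_w(P)=\min\{\rho_w(P),\rho_{w^{-1}}(P)\}.$$
With $x_+=\max\{x,0\}$, we have
\begin{equation}\label{lip}
\rho_w(a',b')\geq\rho_w(a,b)-(a-a')_+-(b'-b)_+,
\end{equation}
and the same inequality holds for $m_w$.

The set $\overline{BwB}$ is given by the conditions $\rk g_P\leq\rho_w(P)$. Computing $\dim(g\mathbb C^b\cap\mathbb C^a)$ in two ways gives
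\begin{equation}\label{inv}
\rk g_{(b,a)}=b-a+\rk (g^{-1})_{(a,b)}.
\end{equation}
Put $X^*=1-(1+X)^{-1}=X-X^2+\cdots$, so that $X-X^*=X^*X$. By (\ref{inv}), the set $\Yc_w$ is defined by
\begin{equation}\label{yw}
\rk X_P\leq\rho_w(P),\qquad \rk X^*_P\leq\rho_{w^{-1}}(P)\qquad\text{for all lower }P.
\end{equation}
The map $X\mapsto -X^*$ takes $\Yc_w$ to $\Yc_{w^{-1}}$, whence $T_w=T_{w^{-1}}$.

Following \cite{FKMO}, we call $P=(a,b)$, $1\leq a,b<n$, a \emph{pillar} of $w$ if
$$w(a)\leq b<w(a+1),\qquad w^{-1}(b)\leq a<w^{-1}(b+1).$$
Its \emph{value} is $a-\rho_w(P)$. Equivalently, $P$ is a pillar if, for $r=\rho_w(P)$,
\begin{equation}\label{pil}
\rho_w(a-1,b)=\rho_w(a,b+1)=r,\qquad \rho_w(a+1,b)=\rho_w(a,b-1)=r+1.
\end{equation}
These are the largest values that the four neighbors of $P$ can take. The pillars of $w^{-1}$ are the transposed pillars of $w$, with the same values. We need two known facts.

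\smallskip\noindent
(F1) The minors of size $\rho_w(P)+1$ of the blocks $(1+X)_P$, where $P$ runs through the pillars, generate the ideal of $\Yc_w$. This is Fulton's theorem \cite{F}, restricted to the big cell.

\smallskip\noindent
(F2) Any set of conditions $\rk(1+X)_P\leq\rho_w(P)$ that defines $\Yc_w$ includes all the pillars (cf.\ \cite{RWY}). Indeed, for a pillar $P=(a,b)$ with $\rho_w(P)=r$, let $v$ map $a-r,\dots,a$ to $b+1,\dots,b+r+1$ in this order and increase on the remaining numbers. Then
$$\rho_v(a',b')=\max\{0,\ a'-b',\ r+1-(a-a')_+-(b'-b)_+\}.$$
By (\ref{lip}) and (\ref{pil}), this exceeds $\rho_w$ only at $P$.

\begin{lemma}\label{rec}
Let $Z\subset\nx_-$ be defined by upper bounds on the ranks of some blocks $X_P$ and $X^*_P$ at lower positions. Suppose that $\ini(Z)$ contains a homogeneous prime ideal $J$ with zero set $V(J)$, and that $\dim Z\geq\dim V(J)$. Then $Z=\Yc_w$ for some $w$, and $\ini(\Yc_w)=J$.
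\end{lemma}

\begin{proof}
The conditions on $1+X$ are closed and $B\times B$-invariant, so $Z$ is a union of sets $\Yc_v$. Take $\Yc_w\subset Z$ of the largest dimension. Then $J\subset\ini(Z)\subset\ini(\Yc_w)$. Since $J$ is prime and $\dim T_w\geq\dim V(J)$, the three ideals coincide. Nested ideals with the same lowest forms agree in the local ring of the origin. Hence $Z=\Yc_w$ near the origin. Every $\Yc_v$ is irreducible and contains the origin, so $Z=\Yc_w$.
\end{proof}

For involutions, the rank argument in part a) below goes back to \cite{BIS}.

\begin{lemma}\label{rank}
a) For every lower position $P$, the largest rank of $X_P$ on $T_w$ equals $m_w(P)$.

b) Let $j<c<i$. Suppose that $m_w(j,c-1)>0$, $m_w(c,i-1)>0$, and at least one of $\rho_w(j,i-1)$, $\rho_{w^{-1}}(j,i-1)$ is positive. Then $E_{cj}+E_{ic}\in T_w$.
\end{lemma}

\begin{proof}
a) If $X=\lim c_\nu X_\nu$, then also $X=\lim c_\nu X_\nu^*$. So (\ref{yw}) gives $\rk X_P\leq m_w(P)$.

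Conversely, let $P=(a,b)$, $s=m_w(P)$ and $X=\sum_{p=1}^sE_{b+p,\,a-s+p}$. Then $X^2=0$, so $(tX)^*=tX$ for all $t\in\mathbb C$. At a position $Q=(a',b')$ we have
$$\rk X_Q=\bigl(s-(a-a')_+-(b'-b)_+\bigr)_+\leq m_w(Q)$$
by (\ref{lip}). Thus the line $\mathbb CX$ lies in $\Yc_w$, and $X\in T_w$ has $\rk X_P=s$.

b) We may assume that $\rho_{w^{-1}}(j,i-1)>0$. For $X=E_{cj}+E_{ic}$ we have $(tX)^*=tX-t^2E_{ij}$. A block at a lower position $Q$ cannot meet both row $c$ and column $c$. Hence $X_Q$ and $(tX)^*_Q$ have rank at most one.

If $X_Q\neq0$, then the block contains the place $(c,j)$ or $(i,c)$, and $\rho_w(Q)>0$. If $(tX)^*_Q\neq0$, then it contains $(i,j)$, and $\rho_{w^{-1}}(Q)>0$. Again $\mathbb CX\subset\Yc_w$.
\end{proof}

The next lemma says that two rank conditions, one imposed on $X$ and the other on $X^*$, force derived invariants to vanish on the cone.

\begin{lemma}\label{derived}
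Let $P=(a,b)$ and $Q=(a',b')$ be lower positions with $a\leq a'$ and $b\leq b'$. Let $X\in T_w$ satisfy $\rk X_P=\rho_w(P)$ and $\rk X_Q=\rho_{w^{-1}}(Q)$. Let $v$ be a column in the kernel of $X_P$ and $u$ a row in the left kernel of $X_Q$, both extended by zeros to length $n$. Then $uX^2v=0$.
\end{lemma}

\begin{proof}
Write $X=\lim c_\nu X_\nu=\lim c_\nu X_\nu^*$ with $X_\nu\in\Yc_w$. For large $\nu$, the blocks $(X_\nu)_P$ and $(X^*_\nu)_Q$ have the same ranks as $X_P$ and $X_Q$, by (\ref{yw}) and semicontinuity. So there exist $v_\nu\to v$ in the kernel of the first block and $u_\nu\to u$ in the left kernel of the second.

The column $X_\nu v_\nu$ is supported in the places $\leq b$, and $u_\nu$ in the places $>b'$. Hence $u_\nu X_\nu v_\nu=0$. The row $u_\nu X_\nu^*$ is supported in the places $>a'$, and $v_\nu$ in the places $\leq a$. Hence $u_\nu X^*_\nu v_\nu=0$. Therefore
$$u_\nu X_\nu^*X_\nu v_\nu=u_\nu(X_\nu-X^*_\nu)v_\nu=0.$$
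Multiply by $c_\nu^2$ and pass to the limit.
\end{proof}

\section*{Permutations with a given basic cone}

A set of roots $D$ is \emph{basic} if no two of its roots share a row or a column. Put $X_D=\sum_{(i,j)\in D}E_{ij}$ and $\rho_D(P)=\rk (X_D)_P$. The function $h(c)=\rho_D(c,c)$ is the \emph{height} of $D$.

We encode $D$ by a process that maintains a list, initially empty. Step $d$, for $d=1,\dots,n$, has two parts.
\begin{itemize}
\item If $h(d)\geq h(d-1)$, put $d$ on top of the list.
\item Then, if $h(d)\leq h(d-1)$, delete one element $j$ from the list. If $j\neq d$, include the root $(d,j)$ in $D$.
\end{itemize}
The \emph{label} of step $d$ is the number of elements above $j$ at the moment of deletion; it is zero if nothing is deleted. For a fixed $h$, the choices of a label in $[0,h(d)]$ at each deleting step correspond bijectively to the basic subsets of height $h$.

For $a\leq b$, the list after step $b$ contains exactly $\rho_D(a,b)$ elements $\leq a$. The sum of the labels is the number $\cro(D)$ of pairs $(d,j),(i,c)\in D$ with $j<c\leq d<i$.

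For $w\in S_n$, put $D_w=\{(w(j),j):\ w(j)>j\}$. At lower positions we have $\rho_w=\rho_{D_w}$. The following lemma is a form of the classical encoding of permutations by weighted Motzkin paths \cite{FZ,Bi}.

\begin{lemma}\label{paths}
The map $w\mapsto(D_w,D_{w^{-1}})$ is a bijection onto the set of pairs of basic subsets that have a common height $h$ and satisfy the following condition: at each step with $h(d)=h(d-1)$, at least one of the two labels is zero. Moreover,
$$\ell(w)=\kappa(h)-\cro(D_w)-\cro(D_{w^{-1}}),$$
where $\kappa(h)$ depends only on $h$.
\end{lemma}

\begin{proof}
The two heights agree by (\ref{inv}). Given a pair $(D',D'')$ of common height, we must set $w(j)=i$ for $(i,j)\in D'$ and $w(i)=j$ for $(i,j)\in D''$, and fix all other numbers.

If the height changes at $d$, this gives $d$ exactly one image and one preimage. If it does not change, then each subset with a nonzero label at $d$ supplies one image and one preimage, while a subset with label zero supplies neither. This proves the first claim.

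Now count the pairs $j<c$ with $d=w(j)<w(c)=i$. Those with $c\leq d$ number $\cro(D_w)$. Those with $i\leq j$ number $\cro(D_{w^{-1}})$. The remaining pairs are characterized by $\max\{j,d\}<\min\{c,i\}$.

A number $x$ equals $\max\{j,w(j)\}$ for $1+h(x-1)-h(x)$ values of $j$. It equals $\min\{j,w(j)\}$ for $1+h(x)-h(x-1)$ values of $j$. So the number of the remaining pairs depends only on $h$.
\end{proof}

Let $D_0$ be the basic subset with the same height as $D$ and with all labels zero. Denote by $w_D$ the permutation corresponding to $(D,D_0)$. We have $\rho_{D_0}(a,b)=\min_{a\leq c\leq b}h(c)$. On the other hand, for $a\leq c\leq b$,
$$\rk X^*_{(a,b)}\leq\rk X^*_{(c,c)}=\rk X_{(c,c)}.$$
Hence the conditions on $X^*$ in (\ref{yw}) are redundant for $w_D$, and
$$\Yc_{w_D}=V_D:=\{X:\ \rk X_P\leq\rho_D(P)\text{ for all lower }P\}.$$
This set is a cone. So $w_D$ is the homogeneous element of \cite{P} attached to $D$, and $V_D$ is the \emph{basic cone}. By (F2), all pillars of $w_D$ are lower positions.

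We say that two pillars $(a,b)$ and $(a',b')$ of $w_D$ \emph{cross} if, in one of the two orders,
$$a\leq a'<b\leq b'.$$
Crossing generates an equivalence relation on the pillars with $a<b$. Let $c(D)$ be the number of its classes. In contrast to the linkage of \cite{FKMO}, strictly nested pillars are not declared related.

\begin{lemma}\label{link}
Let $(d,j)\in D$. All pillars $(a,b)$ of $w_D$ with $j\leq a<d\leq b$ belong to one class.
\end{lemma}

\begin{proof}
Write $w=w_D$. Two such pillars either cross or are strictly nested, say $a<a'<b'<b$. In the second case, consider the positions $(x,y)$ with
$$j\leq x\leq a,\qquad d\leq y\leq b',\qquad w(x)\leq y,\qquad w^{-1}(y)\leq x.$$
The position $(j,d)$ is one of them. Choose one with the largest $x+y$.

Then $w(x+1)>y$. For $x<a$ this follows from maximality, and for $x=a$ from $w(a+1)>b$. In the same way $w^{-1}(y+1)>x$; for $y=b'$ we use $w^{-1}(b'+1)>a'$. So $(x,y)$ is a pillar, and it crosses both $(a,b)$ and $(a',b')$.
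\end{proof}

\begin{theorem}\label{basic}
Let $D$ be a basic subset. For each assignment $\eps$ of signs to the classes, there is a permutation $w_\eps$ whose pillars are obtained from those of $w_D$ by transposing the classes of sign minus, with the values preserved. The ideal $\ini(\Yc_{w_\eps})$ is the ideal of $V_D$. The $2^{c(D)}$ permutations $w_\eps$ are distinct, and they are all the permutations $w$ with $T_w=V_D$.
\end{theorem}

\begin{proof}
Give the pillars $(a,a)$ the sign plus. Let $Z_\eps$ be defined by $\rk X_P\leq\rho_D(P)$ for the pillars of sign plus and by $\rk X^*_P\leq\rho_D(P)$ for the pillars of sign minus. The lowest forms of the minors of $X^*_P$ are the minors of $X_P$. By (F1), the ideal $\ini(Z_\eps)$ contains the prime ideal of $V_D$.

\smallskip\noindent
\textbf{1)} We construct $w_\eps$. If $(d,j)\in D$ and there are pillars as in Lemma \ref{link}, give step $d$ the sign of their class. Give all other steps the sign plus.

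Let $D'$ have the height of $D$, the labels of $D$ at the steps of sign plus, and zero labels elsewhere. Define $D''$ in the same way from the steps of sign minus. By Lemma \ref{paths}, the pair $(D',D'')$ corresponds to a permutation $w_\eps$, and $\ell(w_\eps)=\ell(w_D)$.

Let $P=(a,b)$ be a pillar of sign plus. We claim that $\rho_{D'}(P)=\rho_D(P)$. Call an element of a list \emph{old} if it is $\leq a$, and \emph{new} otherwise. New elements always lie above old ones. After step $a$, the lists of $D$ and $D'$ both consist of $h(a)$ old elements. Suppose that they have equally many old elements before a deleting step $d\in(a,b]$. Then they also have equally many new ones.
\begin{itemize}
\item If $D$ deletes an old element $j$, then $j\leq a<d\leq b$, so step $d$ has sign plus. The two labels agree, and $D'$ also deletes an old element.
\item If $D$ deletes a new element, then so does $D'$, because its label is not larger.
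\end{itemize}
After step $b$ we obtain the claim. Likewise $\rho_{D''}(P)=\rho_D(P)$ for the pillars of sign minus.

Thus $\Yc_{w_\eps}\subset Z_\eps$ and $\dim \Yc_{w_\eps}=\dim V_D$. By Lemma \ref{rec}, $Z_\eps=\Yc_{w_\eps}$, and its tangent cone is $V_D$ as a scheme.

\smallskip\noindent
\textbf{2)} Let $T_w=V_D$. By Lemma \ref{rank}, $m_w=\rho_D$ at all lower positions. Call a pillar $P$ of $w_D$ \emph{direct} if $\rho_w(P)=\rho_D(P)$, and \emph{inverse} if $\rho_{w^{-1}}(P)=\rho_D(P)$. Every pillar is of at least one kind, and the pillars $(a,a)$ are of both kinds.

Let $P=(a,b)$ and $Q=(a',b')$ be pillars, possibly equal, with $a\leq a'<b\leq b'$. Suppose that $P$ is direct and $Q$ is inverse. Put $c=a'+1$, $j=w_D^{-1}(b)$ and $i=w_D(c)$. Then $j\leq a$ and $i>b'$, so $(b,j)$ and $(i,c)$ belong to $D$. Put
$$X=X_D\quad\text{if }c=b,\qquad X=(1+E_{cb})X_D=X_D+E_{cj}\quad\text{if }c<b.$$
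The blocks of $X$ have the same ranks as those of $X_D$, so $X\in V_D=T_w$. The basis column $e_j$ lies in the kernel of $X_P$, and the basis row $e_i^{\mathrm t}$ lies in the left kernel of $X_Q$. But $(X^2)_{ij}=1$, contrary to Lemma \ref{derived}. Replacing $w$ by $w^{-1}$, we also exclude the case where $P$ is inverse and $Q$ is direct.

So each pillar with $a<b$ is of exactly one kind, and the kind is constant on classes. This defines $\eps$ with $\Yc_w\subset Z_\eps=\Yc_{w_\eps}$. The dimensions agree, hence $w=w_\eps$. The same argument shows that $w_\eps$ determines $\eps$.

\smallskip\noindent
\textbf{3)} It remains to find the pillars of $w=w_\eps$. By (\ref{inv}) and (F2), they lie among the pillars of $w_D$ of sign plus and the transposed pillars of sign minus.

Conversely, let $P=(a,b)$ have sign plus. At lower positions $\rho_w\geq m_w=\rho_D$, with equality at $P$. If $a<b$, the four neighbors of $P$ are lower, and (\ref{pil}) passes from $w_D$ to $w$. If $a=b$, the two remaining neighbors are handled by (\ref{inv}) and the inequality $\rho_{w^{-1}}\geq\rho_D$. The value of the pillar is unchanged. For the sign minus, apply the same argument to $w^{-1}$.
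\end{proof}

\begin{cor}\label{ep}
The first and third conjectures of \cite{EP} are false in $S_n$ for every $n\geq6$.
\end{cor}

\begin{proof}
The cone of an element of $S_6$ does not change under the standard embedding into $S_n$, so let $n=6$. Take $D=\{(3,1),(4,3),(5,2),(6,4)\}$. Then $w_D=354621$, its pillars $(1,3)$ and $(3,5)$ do not cross, and $V_D$ is the ten-dimensional space
$$x_{41}=x_{51}=x_{61}=x_{62}=x_{63}=0.$$
Transposing the second pillar gives $w=365214$ (see Example \ref{exlabels}), so $T_w=V_D$. The permutations $w_D=(1\,3\,4\,6)(2\,5)$ and $w=(1\,3\,5)(2\,6\,4)$ have orders $4$ and $3$. Hence they are not conjugate.

Further, $w$ is a Coxeter element for the regular subalgebra $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ on the indices $\{1,3,5\}$ and $\{2,4,6\}$. Its cone in this subalgebra is spanned by $E_{31}$, $E_{53}$, $E_{42}$, $E_{64}$. This span lies in the $B$-stable space $\{x_{ij}=0:\ i-j>2\}$ of dimension $9$. So the orbits through it cannot be dense in the irreducible ten-dimensional cone $T_w$.
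\end{proof}

The equality of the two cones in this proof is also a case of the sufficient condition of \cite{FKMO}.

\section*{Cones defined by derived invariants}

A set of roots $\alpha$ is an \emph{ideal} if together with $(i,j)$ it contains all roots $(i',j')$ with $i'\geq i$ and $j'\leq j$. A \emph{corner} of $\alpha$ is a root whose removal leaves an ideal. The equations $x_\xi=0$, $\xi\in\alpha$, define a linear basic cone. For $\xi=(i,j)$, put
$$F_\xi=(X^2)_{ij}=\sum_{j<c<i}x_{ic}x_{cj}.$$
For ideals $\beta\subset\alpha$, let $J(\alpha,\beta)$ be the polynomial ideal generated by the $x_\xi$, $\xi\in\alpha$, and the $F_\xi$, $\xi\in\beta$. The pair $(\alpha,\beta)$ is \emph{admissible} if $J(\alpha,\beta)$ is prime of height $|\alpha|+|\beta|$.

For ideals $\lambda$ and $\mu$, put
$$Z(\lambda,\mu)=\{X:\ X_\xi=0\text{ for }\xi\in\lambda,\quad X^*_\xi=0\text{ for }\xi\in\mu\}.$$

\begin{theorem}\label{quadric}
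Let $(\alpha,\beta)$ be admissible and $\beta\neq\varnothing$. For any ideals $\lambda,\mu$ with $\lambda\cup\mu=\alpha$ and $\lambda\cap\mu=\beta$, there is a permutation $w=w(\lambda,\mu)$ such that
$$\Yc_w=Z(\lambda,\mu),\qquad \ini(\Yc_w)=J(\alpha,\beta).$$
Its pillars are the positions $(j,i-1)$ for the corners $(i,j)$ of $\lambda$ and the positions $(i-1,j)$ for the corners $(i,j)$ of $\mu$.

These permutations are distinct, and they are all the permutations whose tangent cone is the zero set of $J(\alpha,\beta)$. Their number is $2^s$, where $s$ is the number of connected components of $\alpha\setminus\beta$, two roots being adjacent if their places share a side.
\end{theorem}

\begin{proof}
Write $J=J(\alpha,\beta)$. We have $(n,1)\in\beta$. By the assumption on the height, $F_{(n,1)}$ is not in the ideal generated by the $x_\xi$, $\xi\in\alpha$. So there is $c$ with $1<c<n$ such that $(c,1)\notin\alpha$ and $(n,c)\notin\alpha$. It follows that every $(i,j)\in\alpha$ satisfies
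\begin{equation}\label{mid}
j<c<i,\qquad (c,j)\notin\alpha,\qquad (i,c)\notin\alpha.
\end{equation}

\noindent
\textbf{1)} The entries $X_\xi$ and $X_\xi^*$ have lowest form $x_\xi$, and for $\xi\in\alpha$ their difference has lowest form $F_\xi$. Hence $J\subset\ini(Z(\lambda,\mu))$. The set $Z(\lambda,\mu)$ is given by $|\lambda|+|\mu|=|\alpha|+|\beta|$ equations, so its dimension is at least $\dim V(J)$. Lemma \ref{rec} yields $w(\lambda,\mu)$ and its cone.

By (\ref{inv}), $Z(\lambda,\mu)$ is defined by the rank conditions at the positions listed in the theorem. These positions are distinct by (\ref{mid}), and by (F2) they include all the pillars. If one of them were not a pillar, it could be omitted by (F1). Then $Z(\lambda,\mu)$ would be defined by fewer than $|\lambda|+|\mu|$ equations, contrary to its codimension. In particular, $w(\lambda,\mu)$ determines $\lambda$ and $\mu$.

\smallskip\noindent
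\textbf{2)} Let $T_w=V(J)$. Consider the ideals
$$\lambda=\{(i,j):\ \rho_w(j,i-1)=0\},\qquad \mu=\{(i,j):\ \rho_{w^{-1}}(j,i-1)=0\}.$$
Then $\Yc_w\subset Z(\lambda,\mu)$. The block $X_{(j,i-1)}$ vanishes on $V(J)$ exactly when $(i,j)\in\alpha$, because $E_{ij}\in V(J)$ otherwise. By Lemma \ref{rank}\,a), $\lambda\cup\mu=\alpha$.

For $\xi=(i,j)\in\alpha$, consider $X=E_{cj}+E_{ic}$. Since $X^2=E_{ij}$, condition (\ref{mid}) shows that $X\in V(J)$ if and only if $\xi\notin\beta$. If $\xi\in\lambda\cap\mu$, then $F_\xi\in\ini(\Yc_w)$, and so $X\notin T_w$. If $\xi\notin\lambda\cap\mu$, then $X\in T_w$ by (\ref{mid}) and Lemma \ref{rank}\,b).

Therefore $\lambda\cap\mu=\beta$. Now $\Yc_w\subset\Yc_{w(\lambda,\mu)}$ and the dimensions agree, so $w=w(\lambda,\mu)$.

\smallskip\noindent
\textbf{3)} The sets $\lambda\setminus\beta$ and $\mu\setminus\beta$ partition $\alpha\setminus\beta$. Two adjacent roots cannot lie in different parts, since one of them would then belong to both ideals. Conversely, adding any set of components to $\beta$ gives an ideal. So there are $2^s$ pairs $(\lambda,\mu)$.
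\end{proof}

To apply the theorem we need admissible pairs. Put $k=\lfloor n/2\rfloor$ and $\delta=\{(i,j):\ i-j>n-k\}$.

\begin{prop}\label{adm}
Every pair of ideals $\beta\subset\alpha\subset\delta$ is admissible.
\end{prop}

\begin{proof}
Let $R$ be a graded algebra and $f$ a homogeneous non-zero-divisor of positive degree. If $R/fR$ is a domain, then so is $R$, because the graded ring associated with the powers of $f$ is a polynomial ring over $R/fR$. Hence, if a homogeneous regular sequence generates a prime ideal, so does each of its subsequences.

We apply this to the sequence of all $x_\xi$ and $F_\xi$ with $\xi\in\delta$. For odd $n$, we add to it all coordinates in row $k+1$ and in column $k+1$. Once the linear forms are set to zero, $X$ takes the form
$$\begin{pmatrix}A&0\\ C&A'\end{pmatrix}$$
with blocks of size $k$, where $A$ and $A'$ are strictly lower triangular and $C$ is upper triangular. The $F_\xi$ become the $N=k(k-1)/2$ entries of $CA+A'C$ below the diagonal. We must show that they define an integral scheme $M$ of codimension $N$.

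For fixed $C$, the equations are linear in $(A,A')$. Pairing them with a strictly upper triangular matrix $Y$ gives $\operatorname{tr}(YCA)+\operatorname{tr}(CYA')$. So the number of independent relations among them is
$$e=\dim\{Y\text{ strictly upper triangular}:\ YC=CY=0\}.$$
This number is constant on the orbits of the two-sided action of the upper triangular group on $C$. There are finitely many orbits, and each contains an upper triangular partial permutation matrix $C_0$.

Let $C_0$ have $z$ zero rows and $z$ zero columns. Then $e$ is the number of pairs consisting of a zero column $j$ and a zero row $i$ with $j<i$. The tangent space to the orbit is spanned by the places of the units of $C_0$ and the places directly above them or directly to their right. Call the other places $(i,j)$ with $i\leq j$ \emph{free}.

Let $j$ be the $p$-th zero column from the left. The preceding columns contain $j-p$ units, all in rows $<j$. So column $j$ has $p$ free places. Similarly, the $p$-th zero row from the bottom has $p$ free places. Exactly $z^2-e$ places are counted twice. Hence the orbit has codimension at least
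$$z(z+1)-(z^2-e)=z+e.$$
The part of $M$ over this orbit therefore has codimension at least $N+z$.

Every component of $M$ has codimension at most $N$, so it meets the set where $C$ is invertible. Over that set $e=0$, and $M$ is a vector bundle. Thus $M$ is an irreducible, generically reduced complete intersection, and hence is integral.
\end{proof}

\begin{cor}\label{false}
Let $n\geq6$ and $k=\lfloor n/2\rfloor$. There is a tangent cone shared by exactly $2^{k-1}$ permutations in $S_n$, among which the number of pillars takes every value from $k-1$ to $2k-3$. In particular, Conjecture 2.10 of \cite{FKMO} is false for every $n\geq6$.
\end{cor}

\begin{proof}
The ideal $\delta$ has $k-1$ corners $\xi_j=(n-k+1+j,\,j)$, and no two of them are adjacent. Take $\alpha=\delta$, and let $\beta$ be obtained from $\delta$ by removing these corners. Then $\beta\neq\varnothing$, and by Proposition \ref{adm} we may apply Theorem \ref{quadric}. A pair $(\lambda,\mu)$ is an arbitrary distribution of $\xi_1,\dots,\xi_{k-1}$ between $\lambda$ and $\mu$.

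Each $\xi_j$ gives one pillar. The ideal $\beta$ has $k-2$ corners, and the $j$-th of them is adjacent to $\xi_j$ and $\xi_{j+1}$. It is a corner of $\lambda$ (respectively, of $\mu$) exactly when neither of these two roots lies in $\lambda$ (respectively, in $\mu$). So the number of pillars is $k-1$ plus the number of $j$ for which $\xi_j$ and $\xi_{j+1}$ go to the same ideal. The second summand takes all values from $0$ to $k-2$.
\end{proof}

\section*{Examples}

\begin{example}
Let $n=6$, $\alpha=\{(5,1),(6,1),(6,2)\}$ and $\beta=\{(6,1)\}$. The cone is
$$x_{51}=x_{61}=x_{62}=0,\qquad x_{63}x_{31}+x_{64}x_{41}=0.$$
It has dimension $11$ and belongs to exactly four permutations:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda\setminus\beta$ & $\mu\setminus\beta$ & $w$ & pillars\\
\hline
$(5,1)$ & $(6,2)$ & $465213$ & $(1,4),\ (5,2)$\\
$(6,2)$ & $(5,1)$ & $546132$ & $(2,5),\ (4,1)$\\
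$(5,1),\ (6,2)$ & none & $456312$ & $(1,4),\ (2,5),\ (5,1)$\\
none & $(5,1),\ (6,2)$ & $564123$ & $(4,1),\ (5,2),\ (1,5)$\\
\hline
\end{tabular}
\end{center}
In the first two rows, the quadric is forced by two crossing conditions, one on $X$ and one on $X^*$. In the last two rows, it comes from a separate third pillar. The cone does not distinguish between these two sources.
\end{example}

\begin{example}\label{exlabels}
Let $D$ be as in Corollary \ref{ep}. Its height is $1,2,2,2,1,0$, and the steps $3,4,5,6$ have labels $2,1,1,0$. Step $3$ belongs to the pillar $(1,3)$, and steps $4$ and $5$ belong to the pillar $(3,5)$.

Giving the second pillar the sign minus splits the labels into $2,0,0,0$ and $0,1,1,0$. We get
$$D'=\{(3,1),(5,3),(6,2)\},\qquad D''=\{(4,2),(5,1),(6,4)\},$$
that is, $w_\eps=365214$.
\end{example}

\begin{example}
Let $n=7$ and $D=\{(6,1),(7,2),(4,3),(5,4)\}$. Then $w_D=6745321$, with pillars $(1,6)$ and $(3,4)$. They are linked in the sense of \cite{FKMO}, but they do not cross. By Theorem \ref{basic}, the cone $V_D$ belongs to $6745321$, $6753421$ and their inverses, and to no other permutation. The first two form the pair given in \cite{FKMO} as a coincidence not covered by the sufficient condition proved there.
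\end{example}

\end{document}
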